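\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prp}[lma]{Proposition}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\theoremstyle{definition}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{exa}[lma]{Example}
\newtheorem{dfnIntro}[thmIntro]{Definition}
\newtheorem{qstIntro}[thmIntro]{Question}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ev}{\varepsilon}
\newcommand{\rt}[1]{\langle #1\rangle}
\DeclareMathOperator{\Idem}{Idem}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HC}{HC}
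\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{A Gleason theorem for rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16U40, 19D55; Secondary 16E40, 16E50, 46H05, 47B49}

\begin{document}

\begin{abstract}
A \emph{measure} on a ring is a map from its idempotents to an abelian group that is additive on orthogonal pairs.
We determine all measures on the ring $M_\infty(R)$ of finite matrices over an arbitrary unital ring, and on every exchange ring whose unit is a sum of three orthogonal, full idempotents.
Besides additive maps and homomorphisms on $K_0$, the only source of measures is the cokernel of the Dennis trace $K_1\to\HH_1$.
This extends to all degrees: the spectrum built from orthogonal idempotent matrices is the homotopy pullback of $K(R)$ and $M_\infty(R)$ over topological Hochschild homology.

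We deduce a version of Dye's theorem for exchange rings, and we classify the locally bounded measures on matrices over a Banach algebra.
\end{abstract}

\maketitle

\section{Introduction}

Two idempotents $e$ and $f$ in a ring are \emph{orthogonal} if $ef=fe=0$.
How much of a ring can be read off from such vanishing products is the subject of the theory of zero product determined algebras \cite{Bre}.
Gardella and Thiel showed, under mild nondegeneracy assumptions, that the linear structure and the zero-products of a zero-product balanced algebra determine its multiplication, and that its commutators are sums of square-zero elements \cite[Corollary~4.5 and Theorem~5.3]{GT}.
The main examples are algebras generated by idempotents.

In this theory the addition is given in advance, and all maps are assumed to respect it.
We study whether addition is itself a consequence of orthogonality.

\begin{dfnIntro}
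A \emph{measure} on a ring $A$ with values in an abelian group $V$ is a map $\mu\colon\Idem(A)\to V$ such that $\mu(e+f)=\mu(e)+\mu(f)$ for orthogonal $e$ and $f$.
We write $e\mapsto[e]\in U(A)$ for the universal measure.
\end{dfnIntro}

Thus $U(A)$ is generated by the idempotents, subject only to the relations forced by orthogonality.
Call a measure \emph{standard} if it has the form $\mu(e)=\ell(e)+\chi([e]_0)$ for additive maps $\ell\colon A\to V$ and $\chi\colon K_0(A)\to V$.

\begin{qstIntro}
\label{qst}
What are the measures on a ring, and when are they all standard?
\end{qstIntro}

This is the ring-theoretic form of the Mackey--Gleason problem.
For bounded measures on the self-adjoint projections of a von Neumann algebra without summand of type $\mathrm{I}_2$, linearity is a theorem of Bunce and Wright \cite{BW}, which completed work of Gleason \cite{Gle}, Christensen and Yeadon.
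Measures on all idempotent operators on a Hilbert space were studied by Mushtari and Matveichuk \cite{MM}, and Mushtari treated matrices over certain small fields \cite{Mus}; see \cite{Har} for the lattice-theoretic background.
For general coefficients, Ben-Zvi, Ma and Reyes proved a Kochen--Specker theorem: for $n\geq3$, there is no measure $\Idem(M_n(R))\to\{0,1\}\subseteq\ZZ$ with $\mu(1)=1$; see \cite{BMR}.

We answer Question~\ref{qst} with no assumption of boundedness and no restriction on the coefficients.
A \emph{frame} in a unital ring is a triple of orthogonal idempotents with sum~$1$, each of which is full, that is, generates the ring as an ideal.
Hochschild homology is taken over $\ZZ$, and $D$ denotes the Dennis trace.

\begin{thmIntro}[\ref{prp:Main}]
\label{thmC}
Let $R$ be a unital ring.
Assume either that $A=M_\infty(R)$, or that $A=R$ is an exchange ring with a frame.
Then there is an exact sequence
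\[
K_1(R)\xrightarrow{\ D\ }\HH_1(R)\longrightarrow U(A)\longrightarrow A\oplus K_0(R)\longrightarrow\HH_0(R)\longrightarrow0 .
\]
In particular, all measures on $A$ with values in divisible groups are standard if and only if $D\colon K_1(R)\to\HH_1(R)$ is surjective.
\end{thmIntro}

The second case covers matrices of size $n\geq3$ over division rings, local rings, von Neumann regular rings and unital $C^*$-algebras of real rank zero \cite{War,AGOP}, as well as von Neumann algebras without summands of type $\mathrm I_1$ or $\mathrm I_2$.
As in Gleason's theorem, three cannot be replaced by two: in $2$-by-$2$ matrices over a field, the only nonzero idempotent orthogonal to a nontrivial idempotent $e$ is $1-e$.

The relations imposed by orthogonality satisfy relations in turn.
They are all recorded by the spectrum $\bI(A)$ that Segal's machine attaches to the families of orthogonal idempotents in $A$, and $\pi_0\bI(A)=U(A)$.
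We determine this spectrum.

\begin{thmIntro}[\ref{prp:Pullback}]
\label{thmD}
For every unital ring $R$ there is a homotopy cartesian square
\[
\xymatrix@R=18pt{
\bI(M_\infty(R))\ar[r]\ar[d] & HM_\infty(R)\ar[d]\\
K(R)\ar[r] & \THH(R),
}
\]
where $HM_\infty(R)$ is the Eilenberg--Mac\,Lane spectrum of the additive group.
\end{thmIntro}

Thus the difference between orthogonal addition of idempotents and addition of matrices is exactly the difference between algebraic $K$-theory and topological Hochschild homology.

We give two applications of Theorem~\ref{thmC} and its proof.
The first is a counterpart of \cite[Theorem~4.4]{GT} in which neither linearity nor surjectivity is assumed.
Its models are the theorems of Dye \cite{Dye} and of Jacobson and Rickart \cite{JR}.

\begin{thmIntro}[\ref{prp:Dye}]
Let $R$ be an exchange ring with a frame, and let $S$ be a ring.
Every map $\Idem(R)\to\Idem(S)$ that preserves orthogonality and orthogonal sums extends to the sum of a homomorphism and an antihomomorphism $R\to S$.
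\end{thmIntro}

The second shows that, for Banach algebras, the validity of Gleason's theorem for idempotents is governed by derivations into the dual.

\begin{thmIntro}[\ref{prp:Banach}]
Let $R$ be a unital Banach algebra.
The locally bounded, real measures on $M_\infty(R)$, modulo the standard ones with continuous additive part, correspond to the classes in the cyclic cohomology $\HC^1(R)$ with purely imaginary periods.
In particular, they are all standard if $R$ is weakly amenable.
\end{thmIntro}

Our measures are defined on all idempotents, so these results do not contain the theorems on self-adjoint projections mentioned above.

Several ideas are borrowed.
The group $G(A)$ of Section~\ref{sec:Forms} is a truncated form of the Chern--Simons constructions in \cite{Kar,SS}.
The calculation with roots in Section~\ref{sec:Frames} parallels the description of central extensions of $\mathfrak{sl}_n$ in \cite{KL,LP}.
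The last step in the proof of Theorem~\ref{thmD} uses the approach to stable homology in \cite{Dja} and a theorem of Scorichenko proved there.

\subsection*{Conventions}
Rings and their homomorphisms need not be unital.
We regard $R=M_1(R)$ as the upper left corner of $M_\infty(R)=\bigcup_nM_n(R)$.
We write $[a,b]=ab-ba$, and $e\leq f$ means $ef=fe=e$.
The map $\ev\colon U(A)\to A$ is given by $\ev([e])=e$.
Invertible elements act on $U(A)$ by $g\cdot[e]=[geg^{-1}]$.

\section{Measures and differential forms}
\label{sec:Forms}

We begin by constructing a measure with values in a group $G(A)$ built from differential forms, and we compute this group for $A=M_\infty(R)$; see Proposition~\ref{prp:GStable}.
The next two sections will show that this measure is universal.

\begin{dfn}
For a ring $A$, let $\Omega(A)$ be the abelian group generated by biadditive symbols $a\,db$, for $a,b\in A$, subject to the Leibniz rule
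\[
a\,d(bc)=ab\,dc+ca\,db .
\]
Define $\partial\colon\Omega(A)\to A$ by $\partial(a\,db)=[b,a]$.
\end{dfn}

For a unital ring $R$, the kernel and cokernel of $\partial$ are $\HH_1(R)$ and $\HH_0(R)$.
The trace $\tr\colon\Omega(M_\infty(R))\to\Omega(R)$, given by $a\,db\mapsto\sum_{i,j}a_{ij}\,db_{ji}$, commutes with $\partial$ and is left inverse to the corner inclusion.
By Morita invariance \cite[Theorem~1.2.4]{Lod}, the trace and the corner inclusion are mutually inverse on the kernels of $\partial$, and also on the cokernels.
The Dennis trace is given by $D([e]_0)=\tr(e)$ on $K_0(R)$, and by $D([g])=\tr(g^{-1}dg)$ on $K_1(R)$.

A \emph{partial isomorphism} from $q$ to $p$ is a pair $(v,w)$ with $vwv=v$, $wvw=w$, $wv=q$ and $vw=p$.
If there is one, then $p$ and $q$ are \emph{equivalent}.
We call $w\,dv$ the \emph{form} of $(v,w)$.
The restriction of $(v,w)$ to $q'\leq q$ is $(vq',q'w)$.
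Partial isomorphisms can be composed and inverted, and they can be added if both their sources and their targets are orthogonal.
A unit of a corner $eAe$ is \emph{elementary} if it equals $e+x$, with $x\in pA(e-p)$ for an idempotent $p\leq e$.

\begin{lma}
\label{prp:Forms}
Let $A$ be a ring, and let $e\in\Idem(A)$.
\begin{enumerate}
\item If $a$ commutes with $e$, then $a\,de=0$.
\item The form of a composite, or of a sum, of partial isomorphisms is the sum of their forms.
\item If $g$ is a unit of $eAe$ and $q\leq e$, then the form of $(gq,qg^{-1})$ is $qg^{-1}dg$.
\item If $g$ is an elementary unit of $eAe$, then $g^{-1}dg=0$.
\end{enumerate}
\end{lma}
\begin{proof}
(1) We have $a\,de=a\,d(e^2)=2ae\,de$.
Applying this to $ae$ gives $ae\,de=0$.

(2) If $w'v'=vw$, then $ww'\,d(v'v)=ww'v'\,dv+vww'\,dv'=w\,dv+w'dv'$.
For a sum, the mixed terms vanish: with $p'=v'w'$ we have $w\,dv'=w\,d(p'v')=wp'\,dv'+v'w\,dp'=0$.

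(3) We have $qg^{-1}d(gq)=q\,dq+qg^{-1}dg$, and $q\,dq=0$.

(4) Let $g=e+x$ with $x\in pA(e-p)$.
Expanding $0=p\,d(xp)$ gives $x\,dp+p\,dx=0$.
Using $x=px$, we get $e\,dx=p\,dx+x\,dp=0$ and $x\,dx=xp\,dx+x^2dp=0$.
Together with~(1), this gives $(e-x)\,d(e+x)=0$.
\end{proof}

\begin{dfn}
Let $G(A)$ be the quotient of $U(A)\oplus\Omega(A)$ by the relations
\[
[vw]-[wv]=w\,dv
\]
for all partial isomorphisms $(v,w)$.
We extend $\ev$ to $G(A)$ by setting $\ev=\partial$ on $\Omega(A)$.
\end{dfn}

If $A$ is unital, then Lemma~\ref{prp:Forms}(3) and the partial isomorphism $(p,p+x)$ give the following identities in $G(A)$, for units $g$, for $u\in U(A)$ and for $x\in pA(1-p)$:
\begin{equation}
\label{eq:InG}
g\cdot u-u=\ev(u)g^{-1}dg,\qquad [p+x]-[p]=x\,dp .
\end{equation}

\begin{prp}
\label{prp:GStable}
Let $R$ be a unital ring, and let $A=M_\infty(R)$.
Then
\begin{equation}
\label{eq:Exact}
K_1(R)\xrightarrow{\ D\ }\HH_1(R)\longrightarrow G(A)\longrightarrow A\oplus K_0(R)\xrightarrow{\tr-D}\HH_0(R)\longrightarrow0
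\end{equation}
is exact, where the third map sends $[e]$ to $(e,[e]_0)$ and $\alpha\in\Omega(A)$ to $(\partial\alpha,0)$.
\end{prp}
\begin{proof}
The cokernel of $\Omega(A)\to G(A)$ is $K_0(R)$ by the definition of $K_0$.
By Lemma~\ref{prp:Forms}, the forms $g^{-1}dg$ with $g\in\GL_n(R)$ and $n\geq1$ constitute a subgroup $N$ of $\Omega(A)$, and $N$ maps to zero in $G(A)$.
We claim that $N$ is the whole kernel.

On $\Idem(A)\times(\Omega(A)/N)$, identify $(vw,\alpha)$ with $(wv,\alpha+w\,dv)$ for every partial isomorphism $(v,w)$.
By Lemma~\ref{prp:Forms}, this is an equivalence relation, and the classes form a commutative monoid when we add representatives with orthogonal idempotents.
The group $G(A)$ maps to the Grothendieck group of this monoid.
Hence, if $\alpha\in\Omega(A)$ vanishes in $G(A)$, then $(e,\beta)$ and $(e,\beta+\alpha)$ are identified for some $e$ and $\beta$.
Thus $\alpha\in w\,dv+N$ for a partial isomorphism from $e$ to $e$.
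For large $n$ we have $g=v+1_n-e\in\GL_n(R)$ and $w\,dv=g^{-1}dg\in N$, as claimed.

An element in the kernel of the third map comes from $\Omega(A)$, and then from $\ker\partial$.
By Morita invariance, we obtain exactness at $\HH_1(R)$ and at $G(A)$.
If $\tr(a)=D(x)$ in $\HH_0(R)$ and $u\in G(A)$ lifts $x$, then $a-\ev(u)\in\partial\Omega(A)$.
This gives exactness at $A\oplus K_0(R)$, and the last map is clearly surjective.
\end{proof}

\section{Frames and derivations}
\label{sec:Frames}

Here we show that orthogonal additivity alone produces a derivation, and with it a map from differential forms to the universal group; see Proposition~\ref{prp:Theta}.

We fix a unital ring $B$ with a frame $(e_1,e_2,e_3)$, and we set $B_{ij}=e_iBe_j$ and $U=U(B)$.
Unless stated otherwise, $\{i,j,k\}=\{1,2,3\}$.
Elements of $B_{ij}$ are called \emph{roots}, and those of $B_{11}+B_{22}+B_{33}$ are called \emph{diagonal}.
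By fullness, $B_{ij}$ is additively generated by $B_{ik}B_{kj}$, and $B_{ii}$ by $B_{ij}B_{ji}$.
Let $\cE$ be the group generated by the elements $1+c$ for roots $c$.
We have
\begin{equation}
\label{eq:Steinberg}
(1+x)(1+y)=(1+xy)(1+y)(1+x)=(1+y)(1+x)(1+xy)
\end{equation}
for $x\in B_{ik}$ and $y\in B_{kj}$.
Hence the roots that involve one given index suffice to generate $\cE$.
Let $U_k\subseteq U$ be generated by the classes $[p]$ with $p\leq1-e_k$.

If $e$ and $f$ are orthogonal and $x\in eBf$, then $e+x$ and $f-x$ are orthogonal idempotents, so
\begin{equation}
\label{eq:Move}
[e+x]-[e]=[f]-[f-x].
\end{equation}
For $x\in B_{ij}$ we set $\rt{x}=[e_i+x]-[e_i]=[e_j]-[e_j-x]\in U_k$.

\begin{lma}
\label{prp:Roots}
The map $x\mapsto\rt x$ extends to an additive map $B\to U$ that vanishes on diagonal elements.
If $z\in e_iB(1-e_i)$ or $z\in(1-e_i)Be_i$, then $[e_i+z]=[e_i]+\rt z$.
\end{lma}
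\begin{proof}
Let $1-e_i=f+f'$ be an orthogonal decomposition, and let $z\in e_iB(1-e_i)$.
Then $e_i+z$, $f-zf$ and $f'-zf'$ are orthogonal idempotents with sum $1$.
Writing $\lambda(z)=[e_i+z]-[e_i]$, we get $\lambda(z)=\lambda(zf)+\lambda(zf')$ from~\eqref{eq:Move}.

Let $x\in B_{ij}$, $a\in B_{ik}$ and $b\in B_{kj}$.
Taking $(f,f')=(e_j,e_k)$ gives $\lambda(x+a)=\rt x+\rt a$.
Taking $(f,f')=(e_j-b,e_k+b)$ gives
\[
\lambda(x+a)=\lambda(x-ab)+\lambda(a+ab)=\rt{x-ab}+\rt a+\rt{ab}.
\]
Thus $\rt x=\rt{x-ab}+\rt{ab}$.
As every element of $B_{ij}$ is a sum of products $ab$, the map $\rt{\,\cdot\,}$ is additive on $B_{ij}$.
It remains to treat $z=x+y$ with $x\in B_{ji}$ and $y\in B_{ki}$, and here we use the orthogonal idempotents $e_i+z$, $e_j-x$ and $e_k-y$.
\end{proof}

Note that $\ev\rt b$ is the off-diagonal part of $b$, so $\ev$ is injective on $\rt B$.

\begin{lma}
\label{prp:Action}
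Let $c$ be a root, and let $u\in U$.
Then
\begin{equation}
\label{eq:Action}
(1+c)\cdot u=u+\rt{[c,\ev(u)]}
\end{equation}
in each of the following cases:
\begin{enumerate}
\item $u\in U_k$, and $c$ involves the index $k$;
\item $u=\rt a$ with $a\in B_{ij}$, and $c\notin B_{ji}$;
\item $u\in U_k$, and $\ev(u)$ is diagonal.
\end{enumerate}
\end{lma}
\begin{proof}
(1) We may assume that $u=[p]$ with $p\leq1-e_k$.
If $c\in B_{ik}$, then $(1+c)\cdot u=[p-pc]$, and $[p-pc]-[p]=[e_k]-[e_k+pc]=-\rt{pc}$ by~\eqref{eq:Move} and Lemma~\ref{prp:Roots}.
If $c\in B_{ki}$, then $(1+c)\cdot u=[p+cp]$, and $[p+cp]-[p]=[e_k]-[e_k-cp]=\rt{cp}$.

(2) By~(1), only the case $c\in B_{ij}$ remains.
There $(1+c)\cdot\rt a=[e_i+a-c]-[e_i-c]=\rt a$.

(3) Set $t=\ev(u)$.
By~(1), we may assume that $c\in B_{ij}$.
By~(2), the elements of $B_{ij}$ satisfying~\eqref{eq:Action} are closed under addition, so we may take $c=xy$ with $x\in B_{ik}$ and $y\in B_{kj}$.
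From~(1) and~(2) we get
\begin{align*}
(1+x)(1+y)\cdot u&=u+\rt{[x,t]}+\rt{[y,t]}+\rt{x[y,t]},\\
(1+y)(1+x)\cdot u&=u+\rt{[x,t]}+\rt{[y,t]}-\rt{[x,t]y}.
\end{align*}
All terms in angle brackets are fixed by $1+xy$.
Hence~\eqref{eq:Steinberg} gives $(1+xy)\cdot u=u+\rt{x[y,t]+[x,t]y}=u+\rt{[xy,t]}$.
\end{proof}

The case left out in~(2) gives the derivation.
For $a\in B_{ij}$ and $b\in B_{ji}$, define $h(a,b)\in U_k$ by
\begin{equation}
\label{eq:h}
(1+b)\cdot\rt a=\rt a+h(a,b)-\rt{bab}.
\end{equation}
Then $\ev(h(a,b))=[b,a]$ is diagonal, so $h(a,b)$ satisfies~\eqref{eq:Action} for every root $c$.
Consequently, the subgroup $U_0$ generated by $\rt B$ and the elements $h(a,b)$ is invariant under $\cE$.

\begin{lma}
\label{prp:h}
The map $h$ is biadditive, and $h(a,bc)=h(ab,c)+h(ca,b)$ for $a\in B_{ij}$, $b\in B_{jk}$ and $c\in B_{ki}$.
\end{lma}
\begin{proof}
Additivity in the first variable is clear.
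For $b,b'\in B_{ji}$ we have $[b,[b',a]]=-bab'-b'ab$, and so
\[
(1+b)(1+b')\cdot\rt a=\rt a+h(a,b)+h(a,b')-\rt{(b+b')a(b+b')}.
\]
This is additivity in the second variable.

Now let $b\in B_{jk}$ and $c\in B_{ki}$.
We have
\begin{align*}
(1+c)\cdot\rt a&=\rt a+\rt{ca},\\
(1+b)(1+bc)\cdot\rt a&=\rt a-\rt{ab}+h(a,bc)-\rt{bcab}-\rt{bcabc}.
\end{align*}
Apply $1+b$ to the first line and $1+c$ to the second.
The results agree by~\eqref{eq:Steinberg}, and modulo $\rt B$ they are $h(ca,b)$ and $h(a,bc)-h(ab,c)$.
Thus $h(a,bc)-h(ab,c)-h(ca,b)$ lies in $\rt B$.
It also lies in $\ker\ev$, and therefore vanishes.
\end{proof}

\begin{lma}
\label{prp:Extend}
Let $S$ be a ring with orthogonal idempotents $f_1,f_2,f_3$.
Let $\varphi\colon B_{ij}\to f_iSf_j$, for $i\neq j$, be additive maps with $\varphi(xy)=\varphi(x)\varphi(y)$ for $x\in B_{ij}$ and $y\in B_{jk}$.
Then these maps extend to a ring homomorphism $B\to S$.
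\end{lma}
\begin{proof}
We first check that
\begin{equation}
\label{eq:Triple}
\varphi(x)\varphi(y)\varphi(z)=\varphi(xyz)
\end{equation}
for roots $x\in B_{ij}$, $y\in B_{jl}$ and $z\in B_{lm}$ with $m\neq i$.
If $l\neq i$ or $m\neq j$, apply the hypothesis twice.
Otherwise $z\in B_{ij}$, and we may assume that $z=z'z''$ with $z'\in B_{ik}$ and $z''\in B_{kj}$.
Then the left side is $\varphi(xyz')\varphi(z'')=\varphi(xyz)$.

Fix a decomposition $e_i=\sum_rz_rz_r'$ with $z_r\in B_{ik}$ and $z_r'\in B_{ki}$.
If $t=\sum_sx_sy_s$ is a sum of products of two roots, all products lying in $B_{ii}$, then~\eqref{eq:Triple} gives
\[
\sum_s\varphi(x_s)\varphi(y_s)=\sum_{r,s}\varphi(x_s)\varphi(y_s)\varphi(z_r)\varphi(z_r')=\sum_r\varphi(tz_r)\varphi(z_r').
\]
This depends only on $t$, and we call it $\varphi(t)$.
The resulting additive map satisfies $\varphi(xb)=\varphi(x)\varphi(b)$ for roots $x$ and all $b\in B$, by construction and~\eqref{eq:Triple}.
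Since the roots generate $B$, it is multiplicative.
\end{proof}

\begin{prp}
\label{prp:Theta}
There is a homomorphism $\theta\colon\Omega(B)\to U_0$ such that
\begin{equation}
\label{eq:Theta}
g\cdot u=u+\theta\big(\ev(u)g^{-1}dg\big)
\end{equation}
for all $g\in\cE$ and all $u\in U_1+U_2+U_3$.
In particular, $U_1+U_2+U_3$ is $\cE$-invariant.
\end{prp}
\begin{proof}
Make $X=\Hom_\ZZ(B,U_0)$ a $B$-bimodule by $(r\xi s)(a)=\xi(sar)$.
For $b\in B_{ji}$, define $\delta(b)\in e_jXe_i$ by $\delta(b)(a)=h(e_iae_j,b)$.
Lemma~\ref{prp:h} says that $\delta$ is additive, and that $\delta(bc)=b\delta(c)+\delta(b)c$ for $b\in B_{jk}$ and $c\in B_{ki}$.
Applying Lemma~\ref{prp:Extend} to the maps $b\mapsto(b,\delta(b))$ into the square-zero extension $B\ltimes X$, we extend $\delta$ to a derivation $B\to X$.
Therefore
\[
\theta(a\,db)=\delta(b)(a)+\rt{[b,a]}
\]
respects the Leibniz rule.

Let $\Delta(g,u)$ be the difference of the two sides of~\eqref{eq:Theta}.
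It is additive in $u$, and the Leibniz rule gives $\Delta(gg',u)=\Delta(g,g'\cdot u)+\Delta(g',u)$.
For $g=1+c$ with $c\in B_{ji}$, and $t=\ev(u)$, equation~\eqref{eq:Theta} reads
\[
(1+c)\cdot u=u+h(e_ite_j,c)+\rt{[c,t]-ctc}.
\]
By Lemma~\ref{prp:Action} and~\eqref{eq:h}, this holds for $u\in U_0$.
It also holds for $u\in U_l$ if $c$ involves the index $l$, since then $e_ite_j=0$.
The elements $1+c$ with $c$ involving $l$ generate $\cE$ and leave $U_l+U_0$ invariant.
Hence $\Delta$ vanishes on $\cE\times(U_l+U_0)$ for $l=1,2,3$.
The last assertion follows because $U_0\subseteq U_1+U_2+U_3$.
\end{proof}

Call a partial isomorphism $(v,w)$ in $B$ \emph{good} if $[vw]-[wv]=\theta(w\,dv)$ in $U$.
By Lemma~\ref{prp:Forms}, good partial isomorphisms are closed under composition, inversion and sums.
By Proposition~\ref{prp:Theta}, $(gq,qg^{-1})$ is good if $g\in\cE$ and $[q]\in U_1+U_2+U_3$.

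\begin{cor}
\label{prp:Good}
If $q\leq e_i$ and $p\leq e_j$, then every partial isomorphism $(v,w)$ from $q$ to $p$ is good.
\end{cor}
\begin{proof}
The element $g=(1+v)(1-w)(1+v)\in\cE$ satisfies $gq=v$ and $qg^{-1}=w$.
\end{proof}

\begin{lma}
\label{prp:Onto}
The map $U(B)\to G(B)$ is surjective.
More precisely, in $G(B)$ there is an identity $a\,db=\sum_{s=1}^m\pm[p_s(a,b)]$, where the idempotents $p_s(a,b)$ are fixed noncommutative polynomials in $a$ and $b$ with coefficients in $B$.
\end{lma}
\begin{proof}
For an idempotent $e$, with $f=1-e$, Lemma~\ref{prp:Forms}(1) gives $y\,de=eyf\,de-fye\,df$.
By~\eqref{eq:InG}, this has the required shape.

Using fixed expressions of the $e_i$ as sums of products of roots, the Leibniz rule reduces $a\,db$ to forms $a\,dc$ with $c\in B_{ji}$ and $a\in B_{lm}$, where $l$ and $m$ are arbitrary.
If $m\neq j$, then $a\,dc=a\,d(e_jc)=ca\,de_j$.
If $l\neq i$, then $a\,dc=a\,d(ce_i)=ac\,de_i$.
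Finally, if $a\in B_{ij}$, then~\eqref{eq:InG} gives
\[
a\,dc=(1+c)\cdot\rt a-\rt a+ac\,dc,
\]
and the last term has already been treated since $ac\in B_{ii}$.
\end{proof}

\section{Classification of measures}
\label{sec:Class}

We now prove Theorem~\ref{thmC}.
The case of $M_\infty(R)$ follows quickly from the previous section, while exchange rings need some preparation.

A unital ring $R$ is an \emph{exchange ring} if the module $R_R$ has the finite exchange property.
Its direct summands then have this property as well, and corners of matrix rings over $R$ are exchange rings; see \cite{War,Nic}.

\begin{lma}
\label{prp:Exchange}
Let $B$ be an exchange ring, let $e_1,\dots,e_n$ be orthogonal idempotents with sum $1$, and let $f\in\Idem(B)$.
Then there are an idempotent $p$ commuting with all $e_i$, and elements $z\in(1-p)Bp$ and $z'\in pB(1-p)$, such that $f=gpg^{-1}$ for $g=(1+z)(1+z')$.
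\end{lma}
\begin{proof}
The exchange property of $fB$ gives $B=fB\oplus\bigoplus_iq_iB$ with idempotents $q_i\leq e_i$.
Set $p=1-\sum_iq_i$.
The projection onto $fB$ along $(1-p)B$ is $p+z=(1+z)p(1-z)$ for some $z\in(1-p)Bp$.
Hence $(1-z)f(1+z)$ has range $pB$, so it equals $p-z'=(1+z')p(1-z')$ for some $z'\in pB(1-p)$.
\end{proof}

If $e$ is a full idempotent in an exchange ring $R$, then every idempotent $q\in M_\infty(R)$ is equivalent to one in some $M_n(eRe)$.
By Lemma~\ref{prp:Exchange}:
\begin{equation}
\label{eq:Pieces}
\text{$q$ is an orthogonal sum of idempotents equivalent to idempotents below $e$.}
\end{equation}

\begin{prp}
\label{prp:GExchange}
If $R$ is an exchange ring, then \eqref{eq:Exact} is also exact for $A=R$.
\end{prp}
\begin{proof}
By Proposition~\ref{prp:GStable}, it suffices to show that $G(R)\to G(M_\infty(R))$ is injective with image $\ev^{-1}(R)$.

Call $e\in\Idem(M_\infty(R))$ \emph{small} if there is a partial isomorphism $(v,w)$ from some $q\in R$ to $e$, and set $\rho(e)=[q]+\tr(w\,dv)\in G(R)$.
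By Lemma~\ref{prp:Forms}(2), this is independent of the choices, it is additive on orthogonal decompositions of a small idempotent, and
\begin{equation}
\label{eq:Rho}
\rho(vw)-\rho(wv)=\tr(w\,dv)
\end{equation}
for partial isomorphisms between small idempotents.

We claim that $\sum_i\rho(p_i)=\sum_j\rho(f_j)$ whenever $p_1,\dots,p_m$ and $f_1,\dots,f_n$ are orthogonal families of small idempotents with the same sum $e$.
Conjugating the second family by an elementary unit $g$ of $eM_\infty(R)e$ changes $\sum_j\rho(f_j)$ by $\tr(g^{-1}dg)=0$.
By Lemma~\ref{prp:Exchange}, we may therefore assume that $f_1$ commutes with every $p_i$.
Then $\sum_i\rho(p_i)=\rho(f_1)+\sum_i\rho(p_i(e-f_1))$, and the claim follows by induction on $n$.

By the claim and~\eqref{eq:Pieces}, $\rho$ extends to a measure on $M_\infty(R)$.
It satisfies~\eqref{eq:Rho} for all partial isomorphisms, since these are sums of their restrictions to small idempotents.
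Thus $\rho$ and $\tr$ define a left inverse of $G(R)\to G(M_\infty(R))$.

Let $u\in G(M_\infty(R))$ with $\ev(u)\in R$.
By~\eqref{eq:Pieces}, the idempotents of $R$ generate $K_0(R)$, so modulo $G(R)$ we may assume that $u$ is a form $\alpha$ with $\partial\alpha\in R$.
Then $\alpha-\tr(\alpha)$ lies in $\ker\partial$ and has trace zero.
Hence $\alpha=\tr(\alpha)\in\Omega(R)$.
\end{proof}

\begin{thm}
\label{prp:Main}
Let $R$ be a unital ring.
Assume either that $A=M_\infty(R)$, or that $A=R$ is an exchange ring with a frame.
Then $U(A)\to G(A)$ is an isomorphism.
Consequently:
\begin{enumerate}
\item For every measure $\mu$ on $A$ there is a unique homomorphism $\omega$ on $\Omega(A)$ such that $\mu(vw)-\mu(wv)=\omega(w\,dv)$ for all partial isomorphisms $(v,w)$.
\item The sequence \eqref{eq:Exact} is exact with $U(A)$ in place of $G(A)$.
\item All measures on $A$ with values in divisible groups are standard if and only if $D\colon K_1(R)\to\HH_1(R)$ is surjective.
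\end{enumerate}
\end{thm}
\begin{proof}
The functors $U$ and $G$ commute with directed unions, so surjectivity follows in both cases from Lemma~\ref{prp:Onto}.

Let $C=M_n(R)$, and let $B=M_3(C)$ with its usual frame.
A partial isomorphism in the corner $C$ is a composite of two partial isomorphisms passing through the second diagonal block, so it is good by Corollary~\ref{prp:Good}.
Hence $\theta$ provides a factorization $U(C)\to G(C)\to U(B)$ of the natural map.
This proves injectivity for $M_\infty(R)$.

Now let $B=R$ be an exchange ring with a frame.
Let $p$ be an idempotent commuting with the frame, and let $z\in pB(1-p)$.
We claim that $1+z\in\cE$.
Since $pB(1-p)$ has zero multiplication, we may treat the Peirce components of $z$ separately, and only the diagonal ones need an argument.
These are sums of products $ab$ with $a\in pB_{ik}$ and $b\in B_{ki}(1-p)$.
As $ba=0$, we have $1+ab=(1+a)(1+b)(1-a)(1-b)$, which proves the claim.

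By Lemma~\ref{prp:Exchange}, every idempotent is therefore $\cE$-conjugate to one that commutes with the frame.
With Proposition~\ref{prp:Theta}, we get
\begin{equation}
\label{eq:Span}
U(R)=U_1+U_2+U_3,
\end{equation}
and $(gq,qg^{-1})$ is good for all $g\in\cE$ and all idempotents $q$.

We show that every partial isomorphism, say from $q$ to $p$, is good.
We are free to compose it with good ones, and to restrict it to the summands of an orthogonal decomposition of $q$.
In this way we first arrange that $q\leq e_i$, and then that $p\leq e_j$, where $i=j$ is allowed.
Choose $k\notin\{i,j\}$.
By~\eqref{eq:Pieces}, we may also assume that $q$ is equivalent to some $r\leq e_k$.
The partial isomorphism then factors through $r$, and Corollary~\ref{prp:Good} applies to both factors.
Hence $\theta$ defines a left inverse of $U(R)\to G(R)$.

Statement~(1) rephrases the isomorphism, and~(2) follows from Propositions~\ref{prp:GStable} and~\ref{prp:GExchange}.
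A measure with values in a divisible group is standard exactly when it vanishes on the kernel of $U(A)\to A\oplus K_0(R)$.
This kernel is the cokernel of $D$, and homomorphisms to $\QQ/\ZZ$ separate points, which gives~(3).
\end{proof}

\begin{exa}
Let $F$ be a field, and let $n\geq3$.
The kernel of $U(M_n(F))\to M_n(F)\oplus\ZZ$ is $\Omega^1_{F/\ZZ}/d\log F^\times$.
It vanishes for number fields and for finite fields.
It is nonzero for $\RR$ and $\CC$, because logarithmic forms are closed, while $x\,dy$ is not closed if $x$ and $y$ are algebraically independent over $\QQ$.
The measure that detects the kernel is
\[
\mu(e)=\tr(w\,dv)\in\Omega^1_{F/\ZZ}/d\log F^\times,
\]
where $e=vw$ is any factorization into rectangular matrices such that $wv$ is an identity matrix.
\end{exa}

\section{Orthogonality preserving maps}
\label{sec:Dye}

This section contains our first application: a measure that preserves idempotents and their orthogonality is automatically a Jordan homomorphism.
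We use the notation of Section~\ref{sec:Frames} with $B=R$.

\begin{thm}
\label{prp:Dye}
Let $R$ be an exchange ring with a frame, let $S$ be a ring, and let $\Phi\colon\Idem(R)\to\Idem(S)$ be a measure that maps orthogonal pairs to orthogonal pairs.
Then there are a homomorphism $\alpha\colon R\to S$ and an antihomomorphism $\beta\colon R\to S$, whose ranges annihilate each other, such that $\Phi=\alpha+\beta$ on $\Idem(R)$.
\end{thm}
\begin{proof}
We may assume that $\Phi(1)$ is the unit of $S$, and we regard $\Phi$ as a map on $U(R)$.
Set $f_i=\Phi(e_i)$ and $\varphi(x)=\Phi\rt x$.
Then $\varphi(B_{ij})\subseteq(f_i+f_j)S(f_i+f_j)$.

\emph{Step 1: Construction of $\alpha$ and $\beta$.}
Let $x\in B_{ij}$.
The idempotent $e_j-x$ is orthogonal to $e_k-y$ for $y\in B_{ik}$, and $e_i+x$ is orthogonal to $e_k+y$ for $y\in B_{kj}$.
Hence
\begin{equation}
\label{eq:Zero}
\varphi(x)\varphi(y)=\varphi(y)\varphi(x)=0\qquad(x\in B_{ij},\ y\in B_{ik}\cup B_{kj}).
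\end{equation}
For $a\in B_{ik}$ and $b\in B_{kj}$, apply $\Phi$ to the orthogonal pairs $(e_i+a+ab,\,e_j-b)$ and $(e_i-a,\,e_j+b+ab)$.
Lemma~\ref{prp:Roots} and~\eqref{eq:Zero} give
\begin{equation}
\label{eq:Prod}
f_i\varphi(ab)=\varphi(a)\varphi(b)=\varphi(ab)f_j,\qquad f_j\varphi(ab)=\varphi(b)\varphi(a)=\varphi(ab)f_i .
\end{equation}
Thus $\varphi=\alpha+\beta$ on $B_{ij}$, where $\alpha$ takes values in $f_iSf_j$ and $\beta$ in $f_jSf_i$.
Moreover, $\alpha(ab)=\alpha(a)\alpha(b)$ and $\beta(ab)=\beta(b)\beta(a)$.
By Lemma~\ref{prp:Extend}, $\alpha$ extends to a homomorphism and $\beta$ to an antihomomorphism.
For roots $x$ and $y$ in different Peirce components, we have $\alpha(x)\beta(y)=\beta(y)\alpha(x)=0$, by~\eqref{eq:Zero} or by orthogonality of the $f_i$.
For roots in the same component, this follows by writing $y$ as a sum of products of two roots.
Hence the ranges annihilate each other.

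\emph{Step 2: We have $\Phi(u)\gamma(1)=\gamma(1)\Phi(u)=\gamma(\ev(u))$ for $\gamma=\alpha,\beta$ and $u\in U(R)$.}
By~\eqref{eq:Span}, we may assume that $u=[p]$ with $p\leq1-e_k$.
Set $p'=1-e_k-p$, and let $c\in(1-e_k)Re_k$.
The idempotent $p+pc$ is orthogonal to $p'$, and $\Phi(p+pc)=\Phi(p)+\varphi(pc)$.
Hence $\Phi(p')$ annihilates $\varphi(pc)$ on both sides, and likewise $\Phi(p)$ annihilates $\varphi(p'c)$.
Therefore
\[
\Phi(p)\alpha(c)=\Phi(p)\varphi(c)=(1-f_k)\varphi(pc)=\alpha(pc),
\]
and similarly $\beta(c)\Phi(p)=\beta(pc)$.
For $c'\in e_kR(1-e_k)$, the same argument with $p+c'p$ gives $\alpha(c')\Phi(p)=\alpha(c'p)$ and $\Phi(p)\beta(c')=\beta(c'p)$.
The assertion follows, since $1-e_k$ is a sum of products $cc'$, and $\gamma(e_k)\in f_kSf_k$.

\emph{Step 3: The remainder vanishes.}
By Step~2, the idempotent $z=1-\alpha(1)-\beta(1)$ commutes with the range of $\Phi$, and $\Psi=z\Phi=\Phi-(\alpha+\beta)\circ\ev$.
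Thus $\Psi$ satisfies the hypotheses of the theorem and vanishes on $\rt B$.
Given $b\in B_{ji}$, the map $u\mapsto\Psi((1+b)\cdot u)$ also satisfies the hypotheses.
It vanishes on $\rt{B_{ik}}$ and $\rt{B_{kj}}$ by Lemma~\ref{prp:Action}(2), and then on $\rt{B_{ij}}$ by~\eqref{eq:Prod}.
Hence $\Psi$ vanishes on all $h(a,b)$, and so on $U_0$.

As all partial isomorphisms are good, $\Psi$ agrees on equivalent idempotents.
If $q$ is equivalent and orthogonal to $r$, then $\Psi(q)=\Psi(q)\Psi(r)=0$.
By~\eqref{eq:Pieces}, each $e_i$ is an orthogonal sum of such idempotents $q$.
Thus $z=\Psi(1)=0$.
\end{proof}

\section{Measures on Banach algebras}
\label{sec:Banach}

Our second application concerns measures with minimal regularity.
In this section, $R$ is a unital, complex Banach algebra, and $A$ is as in Theorem~\ref{prp:Main}.
If $A=M_\infty(R)$, then topological conditions on $A$ are imposed on each $M_n(R)$ separately.

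A measure $\mu\colon\Idem(A)\to\RR$ is \emph{locally bounded} if it is bounded near every idempotent.
It is \emph{continuously standard} if $\mu(e)=\ell(e)+\chi([e]_0)$ with $\ell$ continuous and real-linear.
A \emph{cyclic cocycle} is a bounded, antisymmetric, bilinear form $\psi\colon R\times R\to\CC$ with $\psi(a,bc)=\psi(ab,c)+\psi(ca,b)$.
We view it as a map on $\Omega(R)$.
The space $\HC^1(R)$ consists of the cyclic cocycles modulo those of the form $\phi\circ\partial$ with $\phi\in R^*$.
The \emph{periods} of $[\psi]$ are the values of $\psi$ on $D(K_1(R))$.

\begin{thm}
\label{prp:Banach}
The space of locally bounded, real measures on $A$, modulo the continuously standard ones, is isomorphic to the real subspace of $\HC^1(R)$ of classes with purely imaginary periods.
\end{thm}
\begin{proof}
Let $\mu$ be locally bounded.
By Theorem~\ref{prp:Main}, it is a homomorphism on $G(A)$.
By Lemma~\ref{prp:Onto}, the biadditive map $\omega(a,b)=\mu(a\,db)$ is bounded near $(0,0)$, so it is real-bilinear and bounded.
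For $a,b\in R$, the identity $0=a\,d(-1)=2ia\,d(i1)$ gives $\omega(R,i1)=0$, and thus $\omega(a,ib)=\omega(ia,b)$.
Hence $\omega=\re\psi$ on $R$ for a unique complex-bilinear form $\psi$, which satisfies the Leibniz rule.

By~\eqref{eq:Exact}, $\re\psi$ vanishes on $D(K_1(R))$.
In particular, $\omega((1+ta)^{-1},a)=0$ for small real $t\neq0$, and so $\omega(1,a)=0$.
It follows that $\psi(a,b)+\psi(b,a)=\psi(1,ab)=0$.
Thus $\psi$ is a cyclic cocycle with purely imaginary periods.

If $\mu$ is continuously standard, then $\mu=\ell\circ\partial$ on $\Omega(A)$, and $[\psi]=0$.
Conversely, assume that $\psi=\phi\circ\partial$.
Subtracting $e\mapsto\re\phi(e_{11})$, we may assume that $\mu$ vanishes on $\Omega(R)$.
If $A=R$, then $\mu$ factors through $K_0(R)$ and we are done.
If $A=M_\infty(R)$, with matrix units $E_{ij}$, set
\[
\sigma(a)=\sum_kE_{1k}a\,dE_{k1}\in\Omega(A),\qquad \ell=\mu\circ\sigma .
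\]
Then $\ell$ is continuous and real-linear, and $\partial\sigma(a)=a-\tr(a)$.
For $\alpha\in\Omega(A)$, the form $\alpha-\sigma(\partial\alpha)-\tr(\alpha)$ lies in $\ker\partial\subseteq\Omega(R)$.
Hence $\mu-\ell\circ\ev$ vanishes on $\Omega(A)$, and it factors through $K_0(R)$.

Finally, let $\psi$ have purely imaginary periods.
Then $\re\psi\circ\tr$ descends to the image of $\Omega(A)$ in $G(A)$, and it extends to a homomorphism $\mu\colon G(A)\to\RR$.
An idempotent $f$ near $e$ equals $geg^{-1}$, where $g=fe+(1-f)(1-e)$ is near $1$.
Then $\mu(f)-\mu(e)=\re\psi(\tr(eg^{-1}dg))$, so $\mu$ is locally bounded.
Its cocycle is $\psi$.
\end{proof}

Recall that $R$ is \emph{weakly amenable} if every bounded derivation $R\to R^*$ is inner.
This forces $\HC^1(R)=0$, and it holds for all $C^*$-algebras \cite{Haa} and for $\ell^1(\Gamma)$ for every group $\Gamma$ \cite{Joh}.

\begin{cor}
If $R$ is weakly amenable, then every locally bounded, real measure on $A$ is continuously standard.
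\end{cor}

\begin{exa}
Let $R$ be the algebra of $C^1$-functions on the closed unit disc, and let $\psi(a,b)=\oint a\,db$, integrated over the boundary circle.
Its class is nonzero because $R$ is commutative.
Its periods vanish because invertible functions on the disc have logarithms.
Hence $M_\infty(R)$ has a locally bounded measure that is not continuously standard.
\end{exa}

\section{The spectrum of orthogonal idempotents}
\label{sec:Higher}

In this section we prove Theorem~\ref{thmD}.
The main step is Proposition~\ref{prp:Key}, which is the counterpart of Lemma~\ref{prp:Roots} in all degrees.

We use $\Gamma$-spaces as in \cite{Seg,BF}.
These are functors $X$ from finite pointed sets to pointed simplicial sets with $X(*)=*$.
The associated spectrum $(X(S^r))_r$ is connective, and its formation preserves levelwise equivalences and homotopy colimits.
For an abelian group $M$, the $\Gamma$-set $HM$ sends $T$ to the set of families in $M$ indexed by $T\setminus\{*\}$, with maps acting by summation over fibres.

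\begin{dfn}
For a ring $A$, let $I_A\subseteq HA$ be the $\Gamma$-set of families of pairwise orthogonal idempotents, and let $\bI(A)$ be its spectrum.
\end{dfn}

The usual presentation of $\pi_0$ of a $\Gamma$-space gives $\pi_0\bI(A)=U(A)$.
We also need a standard additivity principle.
Let $Z(T_0,\dots,T_k)$ be a functor to pointed sets with $Z(*,\dots,*)=*$, and call the $\Gamma$-sets $Z(*,\dots,-,\dots,*)$ its \emph{axes}.
Then the inclusion of the wedge of the axes into $T\mapsto Z(T,\dots,T)$ is a stable equivalence.
Indeed, when every variable is $\Delta^r/\partial\Delta^r$, the quotient multisimplicial set is a point in total degrees below $2r$.

Fix a unital ring $R$ and $m\geq1$.
Let $A=M_\infty(R)$, and let $M$ be the left $A$-module of finitely supported matrices with infinitely many rows and $m$ columns.
Let $A\ltimes M$ have the product $(a,x)(a',x')=(aa',ax')$.
An orthogonal family of idempotents in $A\ltimes M$ consists of an orthogonal family $p=(p_1,\dots,p_n)$ in $A$ and a tuple $x\in M^n$ with $p_ix_i=x_i$.
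In this situation we say that $p$ \emph{supports} $x$, and that $x$ is \emph{independent}.
The families supporting $x$ form a poset $P(x)$ under the componentwise order.

\begin{lma}
\label{prp:Poset}
If $x$ is independent, then $P(x)$ is contractible.
\end{lma}
\begin{proof}
Fix $q\in P(x)$ and a finite subset $L\subseteq P(x)$.
It suffices to show that the inclusion of $L$ is null-homotopic.
Choose $N$ so that the idempotents in $q$ and in $L$ lie in $M_N(R)$, and set $e=1_N$.
Choose $2n$ further disjoint diagonal blocks of size $N$, with units $f_i$ and $f_i'$.
Let $s_i,t_i,s_i',t_i'$ be the block matrix units with $t_is_i=t_i's_i'=e$, $s_it_i=f_i$ and $s_i't_i'=f_i'$.
Set
\[
\sigma_i=e+s_i(e-q_i),\qquad \rho_i=q_i\Big(e-\sum_jt_j\Big)+(e-q_i)t_i,\qquad \rho_i'=e+t_i' .
\]
Then $\sigma_ix_i=x_i$, and for all $i$ and $j$ we have
\[
e\sigma_j=\rho_i'\sigma_j=e,\qquad \rho_i\sigma_j=\rho_i's_j'=\delta_{ij}e,\qquad\rho_is_j'=0 .
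\]
For $p\in L$, these identities give the zigzag
\begin{align*}
p_i\ \leq\ p_i+f_i\ &\geq\ \sigma_ip_i\ \leq\ \sigma_ip_i+f_i'\ \geq\ \sigma_ip_i\rho_i'\\
&\leq\ \sigma_ip_i\rho_i+s_i'p_i(\rho_i'-\rho_i)\ \geq\ \sigma_ip_i\rho_i\ \leq\ \sigma_i\rho_i .
\end{align*}
They also show that each of the eight terms, as $i$ varies, is an orthogonal family of idempotents supporting $x$, and is an order-preserving function of $p$.
(For the sixth term, note that $(\rho_i'-\rho_i)\sigma_j=(1-\delta_{ij})e$, while $p_ip_j=0$ for $i\neq j$.)
Comparable order-preserving maps are homotopic, and the last map is constant.
\end{proof}

\begin{lma}
\label{prp:Independent}
The inclusion into $HM$ of the $\Gamma$-set $J$ of independent families is a stable equivalence.
\end{lma}
\begin{proof}
It suffices to show that $J(T\wedge S^1)\to HM(T\wedge S^1)$ is a weak equivalence for every finite pointed set $T$, say with $n+1$ elements.
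The target is the nerve of the group $M^n$.
The preimage $W$ of the source in its universal cover has as $k$-simplices the tuples $(z^0,\dots,z^k)$ in $M^n$ for which the $kn$ differences $z_i^j-z_i^{j-1}$ are independent.
We need to show that $W$ is contractible.

Given finitely many simplices, choose $N$ so that their vertices are concentrated in the first $N$ rows, and their differences are supported by families in $M_N(R)$.
Choose $n$ further disjoint blocks of $m$ rows, and let $y_i\in M$ be the identity matrix placed in the $i$-th block.
For each of our simplices $(z^0,\dots,z^k)$, the differences together with $y_1,\dots,y_n$ are independent.
The invertible matrix $1-\sum_iz_i^ky_i^{\mathsf T}$ preserves independence, fixes the differences, and sends $y_i$ to $y_i-z_i^k$.
Hence $(z^0,\dots,z^k,y)$ is a simplex.
Thus every finite subcomplex of $W$ is coned off in $W$.
\end{proof}

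\begin{prp}
\label{prp:Key}
The cofibre of $\bI(A)\to\bI(A\ltimes M)$ is equivalent to $HM$.
Hence the projection $\bI(A\ltimes M)\to\bI(A)$ is an isomorphism on $\pi_k$ for $k\geq1$.
\end{prp}
\begin{proof}
Let $Y$ be the $\Gamma$-space such that $Y(T)$ is the nerve of the poset $\coprod_{x\in J(T)}P(x)$, and let $Y'\subseteq Y$ be the part with $x=0$.
By Lemmas~\ref{prp:Poset} and~\ref{prp:Independent}, $Y'$ is levelwise contractible, and $Y/Y'$ is stably equivalent to $HM$.

Record a $k$-simplex $p^0\leq\dots\leq p^k$ in $P(x)$ by $(p^0,x)$ and the differences $p^j-p^{j-1}$.
This identifies $Y_k(T)$ with $Z(T,\dots,T)$, where $Z(T_0,\dots,T_k)$ consists of the families in $I_{A\ltimes M}(T_0\vee\dots\vee T_k)$ whose $M$-components vanish outside $T_0$.
The axes of $Z$ are $I_{A\ltimes M}$ and $k$ copies of $I_A$.
For $Y_k'$, we similarly get $k+1$ copies of $I_A$.
By the additivity principle, the degeneracy $I_{A\ltimes M}/I_A=Y_0/Y_0'\to Y_k/Y_k'$ is a stable equivalence for every $k$.
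Hence so is $I_{A\ltimes M}/I_A\to Y/Y'$.
The last assertion holds because the projection is left inverse to the inclusion.
\end{proof}

For a ring $C$, let $F(C)$ denote the homotopy fibre of $\bI(C)\to HC$.

\begin{cor}
\label{prp:Trivial}
Conjugation by $\GL(R)$ acts trivially on $\pi_*F(M_\infty(R))$.
\end{cor}
\begin{proof}
The groups $\pi_{-1}$ and $\pi_0$ are the cokernel and the kernel of $\ev\colon U(A)\to A$.
By Theorem~\ref{prp:Main}, the image of $\ev$ contains all commutators, which settles $\pi_{-1}$, and~\eqref{eq:InG} holds in $U(A)$, which settles $\pi_0$.

For $k\geq1$ we have $\pi_kF(A)=\pi_k\bI(A)$.
Let $u$ be a class coming from $M_n(R)$, and let $g\in\GL_n(R)$.
Set $e=1_n$ and $f=1_{2n}-1_n$, and let $c\in eAf$.
The homomorphisms $a\mapsto a$ and $a\mapsto(1+c)a(1-c)=a-ac$ on $M_n(R)$ take values in the subring
\[
(1-f)A=(1-f)A(1-f)\ltimes(1-f)Af,
\]
and they have the same projection to the first factor.
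By Proposition~\ref{prp:Key}, $1+c$ fixes~$u$.
Passing to the opposite ring gives the same for $c\in fAe$.
By Whitehead's lemma, $\operatorname{diag}(g,g^{-1})$ is a product of such elements, and it acts on $u$ as $g$ does.
\end{proof}

Let $\mathcal P$ be the category of finitely generated, projective $R$-modules.
Let $\cS$ have the same objects, with morphisms $P\to Q$ the pairs of maps $i\colon P\to Q$ and $r\colon Q\to P$ such that $ri=\mathrm{id}_P$.
Then $P\mapsto\End(P)$ is a functor from $\cS$ to rings, by $a\mapsto iar$.

We recall two results.
First, $\THH(R)$ is the generalized Eilenberg--Mac\,Lane spectrum of the Hochschild--Mitchell homology $\HH_*(\mathcal P;\Hom)$; see \cite{PW,DM}.
The latter is the homology of the category of factorizations of $\mathcal P$, which contains $\cS$ as the full subcategory of identity arrows.
Second, by Scorichenko's theorem \cite[Section~5.2, Th\'eor\`eme~5.6]{Dja} for the biadditive functor $\Hom$, this inclusion induces an isomorphism $H_*(\cS;\End)\cong\HH_*(\mathcal P;\Hom)$.
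Together these give
\begin{equation}
\label{eq:THH}
\hocolim_{P\in\cS}H\End(P)\simeq\THH(R).
\end{equation}

\begin{lma}
\label{prp:K}
The spectrum $\hocolim_{P\in\cS}\bI(\End(P))$ is equivalent to the connective $K$-theory spectrum $K(R)$.
\end{lma}
\begin{proof}
Since $0$ is initial in $\cS$, pointed and unpointed homotopy colimits over $\cS$ are equivalent.
If $T$ has $n+1$ elements, then the unpointed homotopy colimit of $I_{\End(P)}(T)$ is the nerve of the category of modules $P$ equipped with orthogonal idempotents $p_1,\dots,p_n$.
Sending such an object to the images of the partial sums of the $p_i$ defines a map to Segal's $\Gamma$-category of $(\operatorname{iso}\mathcal P,\oplus)$, whose spectrum is $K(R)$.
This map is a levelwise equivalence on nerves, because the functor $(P,p)\mapsto(p_1P,\dots,p_nP)$ to $(\operatorname{iso}\mathcal P)^n$ has the direct sum as a left adjoint.
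\end{proof}

\begin{lma}
\label{prp:Constant}
Let $N$ be a functor from $\cS$ to abelian groups such that $\GL(R)$ acts trivially on $N_\infty=\colim_nN(R^n)$.
Then $N_\infty\to H_0(\cS;N)$ is an isomorphism, and $H_k(\cS;N)=0$ for $k\geq1$.
\end{lma}
\begin{proof}
Any two morphisms $P\to R^n$ in $\cS$ differ by an automorphism once $n$ is enlarged.
Hence there is a natural map from $N$ to the constant functor $N_\infty$.
The lemma holds for constant functors, since $\cS$ has an initial object.
It remains to see that the kernel and the cokernel of this map have no homology.

Both are functors $N'$ such that each element of $N'(P)$ is killed by $P\to P\oplus Q$ for some $Q$.
Homology commutes with directed unions, so we may assume that $N'$ is finitely generated.
Then a single $Q$ works for all elements and all $P$.
Set $\Sigma(P)=P\oplus Q$.
The natural transformation $\mathrm{id}\to\Sigma$ shows that the composite
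\[
H_*(\cS;N')\to H_*(\cS;N'\circ\Sigma)\to H_*(\cS;N')
\]
is the identity.
As the first map is zero, $H_*(\cS;N')=0$.
\end{proof}

By Lemma~\ref{prp:K} and~\eqref{eq:THH}, the inclusions $I_{\End(P)}\subseteq H\End(P)$ induce a map $K(R)\to\THH(R)$.
It sends a module to its identity endomorphism, as in the description of the Dennis trace in \cite{DM}, and it is the trace map meant below.

\begin{thm}
\label{prp:Pullback}
Let $R$ be a unital ring.
Then
\[
\bI(M_\infty(R))\ \simeq\ K(R)\times^h_{\THH(R)}HM_\infty(R).
\]
In particular, for $k\geq1$ the group $\pi_k\bI(M_\infty(R))$ is the $k$-th homotopy group of the fibre of the trace map $K(R)\to\THH(R)$.
\end{thm}
\begin{proof}
The sequence $R\to R^2\to\cdots$ in $\cS$ gives a commutative square
\[
\xymatrix@R=18pt{
\hocolim_n\bI(M_n(R))\ar[r]\ar[d] & \hocolim_nHM_n(R)\ar[d]\\
\hocolim_{P\in\cS}\bI(\End(P))\ar[r] & \hocolim_{P\in\cS}H\End(P).
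}
\]
Its top row is $\bI(M_\infty(R))\to HM_\infty(R)$, and its bottom row is the trace map.
The induced map of horizontal fibres is $F(M_\infty(R))\to\hocolim_PF(\End(P))$.
By Corollary~\ref{prp:Trivial} and Lemma~\ref{prp:Constant}, the spectral sequence
\[
E^2_{s,t}=H_s\big(\cS;\pi_tF(\End(-))\big)\ \Longrightarrow\ \pi_{s+t}\hocolim_{P\in\cS}F(\End(P))
\]
is concentrated in the column $s=0$, where it equals $\pi_tF(M_\infty(R))$.
Hence the map of fibres is an equivalence, and the square is homotopy cartesian.
\end{proof}

\end{document}
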